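\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\curl}{\nabla\times}

\begin{document}

\title[3D Hall-MHD without resistivity]{Global existence of 3D Hall-MHD without resistivity near a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompressible viscous Hall-magnetohydrodynamics system on $\R^3$ with zero resistivity has a unique global solution for every small, smooth and localized perturbation of a nonzero uniform magnetic field. No symmetry is assumed. The magnetic perturbation decays like $t^{-1/4}$ in $L^2$ and like $t^{-1}$ in $L^\infty$. The estimates are uniform with respect to a small resistivity $\mu$, and the limit $\mu\to0$ holds uniformly for all time at the rate $\mu^{1/4}$. These three rates are optimal.

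\bigskip

CLASSIFICATION CODE: 35Q35, 35B40, 76D03, 76E25, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The incompressible Hall-magnetohydrodynamics (Hall-MHD) system
\begin{equation}\label{hmhd}
\begin{split}
u_t+u\cdot\nabla u+\nabla p-(\curl B)\times B&=\nu\Delta u,\\
B_t-\curl(u\times B)+\curl((\curl B)\times B)&=\mu\Delta B,\\
\nabla\cdot u=\nabla\cdot B&=0
\end{split}
\end{equation}
governs a plasma at scales where ions and electrons no longer move together. Here $u$ is the velocity, $p$ the pressure, $B$ the magnetic field, $\nu>0$ the viscosity and $\mu\geq0$ the resistivity. The Hall term $\curl((\curl B)\times B)$ is quasi-linear and of second order. It loses one derivative in higher order energy estimates.

Most of the existence theory uses magnetic diffusion to make up for this loss. For $\mu>0$, global solutions with data small in terms of $\mu$ and $\nu$ were constructed by Chae, Degond and Liu \cite{CDL}; see \cite{DT} for critical spaces and \cite{ZLZ} for the inviscid resistive system on the torus. With fractional diffusion $(-\Delta)^\alpha$, there are local solutions for $\alpha>\frac12$ \cite{CWW} and global small solutions for $\alpha=\frac12$ \cite{ZZ}.

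For $\mu=0$ the loss is real. Chae and Weng \cite{CW} showed that smooth solutions can break down. Jeong and Oh \cite{JO1,JO2} proved that \eqref{hmhd} is ill-posed near $B=0$, with or without viscosity. A nonzero uniform field behaves better. Near such a field, Jeong and Oh \cite{JO3} proved local well-posedness of the electron MHD, which is the second equation of \eqref{hmhd} with $u=0$, and they announced the corresponding local result for \eqref{hmhd} in \cite{JO1,JO3}.

If the Hall term is removed, the uniform field is globally stable for $\nu>0$ and $\mu=0$. This is due to Lin, Xu and Zhang \cite{LXZ} and Ren, Wu, Xiang and Zhang \cite{RWXZ} in 2D, and to Xu and Zhang \cite{XZ}, Abidi and Zhang \cite{AZ} and Deng and Zhang \cite{DZ} in 3D. With the Hall term, the closest global result is that of Dai \cite{Dai} on the 2D electron MHD, where one of the two scalar unknowns is resistive and the other is not; see also \cite{DB} for the local theory. Dai adds a cross term to the energy. Through the background field, this term passes dissipation along the field to the non-resistive unknown. It is then combined with cancellations in the Hall term and with anisotropic norms that yield decay. In this paper we use this idea to prove global stability for the full 3D system \eqref{hmhd} with no magnetic diffusion at all.

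Write $x=(x_h,z)\in\R^2\times\R$, $B=e_3+b$, $\omega=\curl u$ and $j=\curl b$, and let $\PP$ be the Leray projector. The divergence free pair $U=(u,b)$ solves
\begin{equation}\label{pert}
\begin{aligned}
u_t&=\nu\Delta u+\p_zb+\PP G_1, & G_1&=j\times b+u\times\omega,\\
b_t&=\mu\Delta b+\p_zu-\p_zj+\curl G_2, & G_2&=u\times b-j\times b.
\end{aligned}
\end{equation}
We abbreviate this as $U_t=\cL U+\cN(U)$, with $\cN(U)=(\PP G_1,\curl G_2)$.

Let $\xi=(\xi_h,\zeta)$ be the Fourier variable, $r=|\xi_h|$ and $\rho=|\xi|$. On Fourier modes where the curl acts as $\sigma\rho$, $\sigma=\pm$, the operator $\cL$ acts as
\begin{equation}\label{matrix}
A_\sigma=\begin{pmatrix}-\nu\rho^2& i\zeta\\ i\zeta&-\mu\rho^2-i\sigma\rho\zeta\end{pmatrix}.
\end{equation}
For $\mu=0$, fixed $r>0$ and $\zeta\to0$, the eigenvalues of $A_\sigma$ are
\begin{equation}\label{eigen}
-\nu r^2+O(|\zeta|)\qquad\mbox{and}\qquad -i\sigma r\zeta-\frac{\zeta^2}{\nu r^2}+O(|\zeta|^3).
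\end{equation}
The second one describes a wave that diffuses only in $z$ and travels along the field with velocity $\sigma r$. Diffusion alone gives an amplitude $t^{-1/2}$. Since different horizontal frequencies separate, the amplitude is in fact $t^{-1}$, which is still not integrable. On the other hand, the wave lives near $z=\sigma rt$, so $zb-tj$ should be much smaller than $tj$. The identity
\begin{equation}\label{null}
t\,j\times b=b\times(zb-tj)
\end{equation}
then suggests that the Lorentz force and the Hall term decay faster than general quadratic terms. The proof makes this precise.

\subsection{Main results}

\begin{Theorem}\label{thm-main}
Let $\nu>0$ and let $N\geq200$ be an integer. There are $\eps_0,C>0$, depending only on $\nu$ and $N$, with the following property. Let $0\leq\mu\leq\nu/2$, and let $U_0=(u_0,b_0)$ be divergence free with
\begin{equation}\label{data}
\eps:=\|U_0\|_{H^{N+1/2}}+\|(1+|x|^2)U_0\|_{H^{15}}\leq\eps_0.
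\end{equation}
Then \eqref{pert} has a global solution $U^\mu=(u,b)\in C([0,\infty);H^N(\R^3))$ with data $U_0$. It is unique in $C([0,T];H^3)$ for every $T$, and the following hold.
\begin{itemize}
\item[(i)] For all $t\geq0$,
\[\|U^\mu(t)\|_{H^N}\leq C\eps,\qquad \|U^\mu(t)\|_{H^{N+1/2}}\leq C\eps(1+t)^{C\eps}.\]
\item[(ii)] For all $t\geq0$,
\begin{gather*}
\|b(t)\|_{H^2}\leq C\eps(1+t)^{-\frac14},\qquad
\|u(t)\|_{H^2}+\|\p_zb(t)\|_{H^2}\leq C\eps(1+t)^{-\frac34},\\
\|U^\mu(t)\|_{W^{2,\infty}}\leq C\eps(1+t)^{-1}.
\end{gather*}
\item[(iii)] $\sup_{t\geq0}\|U^\mu(t)-U^0(t)\|_{L^2}\leq C\eps\mu^{1/4}$.
\item[(iv)] Fix a divergence free Schwartz pair $U_*=(u_*,b_*)$ with $\int_\R b_*\,dz\not\equiv0$. Let $U_0=\lambda U_*$, where $\lambda>0$ is small enough depending on $U_*$. Then, for $\mu=0$, each of
\[t^{\frac14}\|b(t)\|_{L^2},\quad t^{\frac34}\|u(t)\|_{L^2},\quad t^{\frac34}\|\p_zb(t)\|_{L^2},\quad t\|b(t)\|_{L^\infty}\]
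has a positive lower limit as $t\to\infty$. Moreover,
\[\liminf_{\mu\to0}\mu^{-\frac14}\sup_{t\geq0}\|U^\mu(t)-U^0(t)\|_{L^2}>0.\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem-main}\
\begin{itemize}
\item[(1)] The main case is $\mu=0$. To our knowledge, it is the first global existence theorem for the non-resistive Hall-MHD system on $\R^3$ without symmetry. We do not use the local theory announced in \cite{JO1,JO3}.
\item[(2)] By rotation and scaling, the theorem covers every nonzero uniform field and every positive Hall coefficient.
\item[(3)] The number $200$ comes from a single interpolation and has not been optimized. The proof needs $\nu>0$, and we make no claim about the inviscid system.
\end{itemize}
\end{Remark}

The proof is built on an energy with two corrections. The first is a weighted helicity $\int w\,\beta\cdot\curl\beta\,dx$, with $w$ increasing in $z$, which recovers the lost derivative. This is a local smoothing argument in the manner of Kato \cite{Kato} and Doi \cite{Doi}. That such smoothing is available for the Hall term, with weights depending only on $z$, was shown by Jeong and Oh \cite{JO3}. To make it global in time we take for $\p_zw$ a Duhamel majorant of the solution itself. The use of a bounded time dependent weight is related to Alinhac's ghost weight \cite{Ali}.

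The weighted helicity produces the term $\int w\,\curl v\cdot\p_z\beta\,dx$, where $(v,\beta)$ is a derivative of $(u,b)$. Its coefficient does not decay, and viscosity alone does not control it. It is absorbed by the second correction, the cross term taken from \cite{Dai}, which supplies dissipation for $\p_z\beta$. Cross terms of this kind go back to \cite{SK} and appear for MHD in \cite{RWXZ}. We apply the same energy to $zb-tj$, an analogue of the Galilean vector field of the Schr\"odinger equation, and close the estimates with \eqref{null}. Integrability in $z$ takes the place of the negative anisotropic Sobolev norms of \cite{Dai,RWXZ}.

Section \ref{sec-pre} fixes notation and collects the harmonic analysis we need. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, up to two lemmas. The cancellations behind the main energy inequality are in Section \ref{sec-aux}. The pointwise bound for the linearized system is proved in Section \ref{sec-app}.

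\section{Preliminaries}\label{sec-pre}

\subsection{Notations}
Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $\nu$ and $N$ unless stated otherwise. We write
\[\tau=1+t,\qquad \la y\ra=(1+|y|^2)^{\frac12},\qquad \Lambda=(1-\Delta)^{\frac12},\qquad \|f\|_{H^s}=\|\Lambda^sf\|_{L^2}.\]
The $L^2(\R^3)$ inner product is $\la\cdot,\cdot\ra$, and repeated indices are summed. We put $G=(G_1,G_2)$ and
\[[f]_k(z)=\sum_{|\alpha|\leq k}\|\p^\alpha f(\cdot,z)\|_{L^{6/5}(\R^2)},\qquad \|f\|_{Y^k}=\int_\R[f]_k(z)\,dz.\]
Thus $Y^0=L^1_zL^{6/5}_h$. Since $\la x\ra^{-2}\in L^2\cap L^2_zL^3_h$, condition \eqref{data} gives
\begin{equation}\label{data2}
\|U_0\|_{Y^{15}}+\|U_0\|_{L^1}+\|zU_0\|_{H^1}\lesssim\eps.
\end{equation}
Because $j\times b=b\cdot\nabla b-\frac12\nabla|b|^2$, and likewise for $u$, we also have
\begin{equation}\label{divform}
\cN(U)=\big(\PP\nabla\cdot(b\otimes b-u\otimes u),\ \curl(u\times b)-\curl\nabla\cdot(b\otimes b)\big).
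\end{equation}

\subsection{Helical decomposition}
The matrices $\Pi_\sigma(\xi)=\frac12(\PP(\xi)+\sigma\rho^{-1}i\xi\times)$, $\sigma=\pm$, are mutually orthogonal projections. They are homogeneous of degree zero and smooth for $\xi\neq0$. They satisfy $\Pi_++\Pi_-=\PP$ and $i\xi\times\Pi_\sigma=\sigma\rho\,\Pi_\sigma$. Hence, on pairs of vector fields,
\begin{equation}\label{semigroup}
\widehat{e^{t\cL}\PP f}=\sum_{\sigma=\pm}\big(M_\sigma(t,\xi)\otimes\Pi_\sigma(\xi)\big)\widehat f,\qquad M_\sigma=e^{tA_\sigma}.
\end{equation}
Displaying the dependence on the coefficients, we have
\begin{equation}\label{factor}
M_\sigma^{\nu,\mu}=e^{-\mu\rho^2t}M_\sigma^{\nu-\mu,0},\qquad \nu-\mu\in[\nu/2,\nu].
\end{equation}

\subsection{Product, restriction and commutator estimates}
We use the standard product estimates
\begin{align}
\|af\|_{H^s}&\lesssim\|a\|_{W^{1,\infty}}\|f\|_{H^s},\qquad |s|\leq1,\label{prod1}\\
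\|\p^\alpha a\,\p^{\alpha'}f\|_{H^s}&\lesssim\|a\|_{L^\infty}\|f\|_{H^{s+|\alpha|+|\alpha'|}}+\|f\|_{L^\infty}\|a\|_{H^{s+|\alpha|+|\alpha'|}},\qquad s>0.\label{prod2}
\end{align}
The first follows by interpolation and duality, and the second from Bony's decomposition, see \cite[Chapter 2]{BCD}.

Convolution with an $L^1$ function is bounded on $Y^0$. So the Littlewood-Paley blocks satisfy $\|\Delta_qf\|_{Y^k}\lesssim2^{qk}\min\{\|f\|_{Y^0},2^{-qn}\|f\|_{Y^n}\}$. Summing in $q$,
\begin{equation}\label{interp}
\|f\|_{Y^k}\lesssim\|f\|_{Y^0}^{1-k/n}\|f\|_{Y^n}^{k/n},\qquad 0<k<n.
\end{equation}
H\"older's inequality gives $\|af\|_{Y^0}\leq\|a\|_{L^2}\|f\|_{L^2_zL^3_h}$, and $H^1\subset L^2_zL^3_h$. Therefore
\begin{equation}\label{Ghigh}
\|G\|_{Y^{199}}+\|G\|_{L^1}\lesssim\|U\|_{H^{200}}^2.
\end{equation}

The Stein-Tomas theorem \cite[Chapter IX]{Stein} states that $\|\widehat f\|_{L^2(\mathbb S^1)}\lesssim\|f\|_{L^{6/5}(\R^2)}$. After scaling,
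\begin{equation}\label{ST}
\Big(\int_{\mathbb S^1}|\widehat f(r\theta)|^2\,d\theta\Big)^{\frac12}\lesssim r^{-\frac13}\|f\|_{L^{6/5}(\R^2)},\qquad r>0.
\end{equation}

A Fourier multiplier $P$ has order $k$ if $|\p_\xi^\alpha P(\xi)|\leq C_\alpha\la\xi\ra^{k-|\alpha|}$ for all $\alpha$. The Calder\'on-Coifman-Meyer commutator theorem, see \cite[Section 3.6]{Taylor}, states that if $P$ has order $1$, then
\begin{equation}\label{CCM}
\|[P,a]f\|_{L^2}\leq C\|a\|_{W^{1,\infty}}\|f\|_{L^2},
\end{equation}
with $C$ depending on finitely many $C_\alpha$. We need a weighted version. Call a positive function $m(z)$ \emph{moderate} if $m(z)\leq C_0\la z-z'\ra^2m(z')$ for all $z,z'$.

\begin{Lemma}\label{le-comm}
Let $m_1,m_2$ be moderate. If $P$ has order $0$, then
\[\|m_1Pf\|_{L^2}\lesssim\|m_1f\|_{L^2}.\]
If $P$ has order $1$ and $|a(x)|+|\nabla a(x)|\leq m_2(z)$, then
\[\|m_1[P,a]f\|_{L^2}\lesssim\|m_1m_2f\|_{L^2}.\]
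The constants depend only on $C_0$ and finitely many $C_\alpha$.
\end{Lemma}
\begin{proof}
Let $\chi_n$ be the indicator function of $\{n\leq z<n+1\}$. We claim that
\[\|\chi_l[P,a]\chi_n\|_{L^2\to L^2}\lesssim\la l-n\ra^{-5}m_2(n).\]
If $|l-n|\leq1$, multiply $a$ by a smooth cutoff in $z$ which equals $1$ on $[n-1,n+2]$ and is supported in $[n-2,n+3]$, and apply \eqref{CCM}. If $|l-n|\geq2$, then $|a|\lesssim\la l-n\ra^2m_2(n)$ on both slabs, and the kernel of $P$ is $O(|x|^{-10})$ for $|x|\geq1$. Young's inequality gives the claim. Since $m_1(l)\lesssim\la l-n\ra^2m_1(n)$, the second estimate follows from Young's inequality for sequences. The first follows in the same way from $\|\chi_lP\chi_n\|_{L^2\to L^2}\lesssim\la l-n\ra^{-5}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We first show that decay of the nonlinear terms implies decay of the solution. Two energy estimates then give back the decay of the nonlinear terms with a better constant. We assume $U_0\neq0$.

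\subsection{Decay estimates for the linearized system}

Define
\[\gamma(\xi)=\frac{\zeta^2\rho^2}{\zeta^2+\rho^4},\qquad \Omega=\{\xi:|\zeta|\leq\rho^2\}.\]
Then
\begin{equation}\label{gamma}
\gamma\geq\frac{\zeta^2}{2\rho^2}\ \mbox{ on }\Omega,\qquad\qquad \gamma\geq\frac{\rho^2}2\ \mbox{ and }\ \rho<1\ \mbox{ on }\Omega^c.
\end{equation}

\begin{Lemma}\label{le-symbol}
Let $X(t)=M_\sigma(t,\xi)X(0)$ with $|X(0)|=1$. Then $|X(t)|\lesssim e^{-c\gamma t}$. If $\xi\in\Omega$, then also
\[|X_1(t)|+|\zeta||X(t)|\lesssim\tau^{-\frac12}\rho^{-1}\la\rho\ra^2e^{-c\gamma t}.\]
\end{Lemma}
\begin{proof}
By \eqref{factor} we may take $\mu=0$. Then $\frac d{dt}|X|^2=-2\nu\rho^2|X_1|^2$. The cross term $I=\mathrm{Re}(i\zeta\overline{X_1}X_2)$ satisfies
\[
\begin{split}
I'&=\zeta^2|X_2|^2-\zeta^2|X_1|^2-\nu\rho^2I+\sigma\rho\zeta^2\,\mathrm{Re}(\overline{X_1}X_2)\\
&\geq\tfrac12\zeta^2|X_2|^2-C(\zeta^2+\rho^4)|X_1|^2.
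\end{split}
\]
Since $\rho^2|\zeta|\leq\frac12(\zeta^2+\rho^4)$, the quantity $\mathcal E=|X|^2-\eps_1\rho^2(\zeta^2+\rho^4)^{-1}I$ is comparable to $|X|^2$ for small $\eps_1>0$. Moreover
\[\mathcal E'\leq-\nu\rho^2|X_1|^2-\tfrac12\eps_1\gamma|X_2|^2\leq-c\gamma\mathcal E,\]
which proves the first bound. Integrating $X_1'=-\nu\rho^2X_1+i\zeta X_2$ over $[t/2,t]$ gives
\[|X_1(t)|\lesssim\big(e^{-\nu\rho^2t/2}+|\zeta|\rho^{-2}\big)e^{-c\gamma t}.\]
On $\Omega$ we have $|\zeta|\leq\rho\sqrt{2\gamma}$, so the second bound follows for $t\geq1$. For $t\leq1$ it follows from the first.
\end{proof}

\begin{Lemma}\label{le-L2}
Let $(v,\beta)$ be the part of $e^{t\cL}\PP f$ with frequencies in $\Omega$. Then
\[\tau^{\frac14}\||\nabla|^{-1}(v,\beta)\|_{H^3}+\tau^{\frac34}\|(v,\p_z\beta)\|_{H^2}\lesssim\|f\|_{Y^6}.\]
\end{Lemma}
\begin{proof}
Put $\varphi=(1-\Delta)^3f$. By \eqref{ST} and Minkowski's inequality,
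\[\int_{\mathbb S^1}|\widehat\varphi(r\theta,\zeta)|^2d\theta\lesssim r^{-\frac23}\|f\|_{Y^6}^2.\]
By Lemma \ref{le-symbol}, the square of the left side of the lemma is at most
\[C\tau^{\frac12}\int\rho^{-2}\la\rho\ra^{-4}e^{-ct\zeta^2/\rho^2}|\widehat\varphi|^2d\xi.\]
With $(r,\zeta)=\rho(\cos\vartheta,\sin\vartheta)$, this is bounded by
\[C\tau^{\frac12}\|f\|_{Y^6}^2\int_0^\infty\rho^{-\frac23}\la\rho\ra^{-4}d\rho\int_{-\pi/2}^{\pi/2}e^{-ct\sin^2\vartheta}d\vartheta\lesssim\|f\|_{Y^6}^2.\qedhere\]
\end{proof}

The next estimate uses the drift in \eqref{eigen} as well as the diffusion. It is proved in Section \ref{sec-app}.

\begin{Lemma}\label{le-point}
Let $\Gamma_t(z)=\tau^{-1}\la z/\tau\ra^{-3/2}$. For $f\in Y^{12}\cap H^2$,
\[|e^{t\cL}\PP f(x_h,z)|\lesssim\big(\Gamma_t*[f]_{12}\big)(z).\]
\end{Lemma}

\subsection{Decay estimates for the nonlinear system}

Let $0<\kappa\leq1$ and $S=e^{\kappa\Delta}$. Until Section \ref{sec-finish}, $U=(u,b)$ is the solution of the regularized problem
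\begin{equation}\label{reg}
U_t=\cL U+S\cN(U),\qquad U(0)=SU_0.
\end{equation}
The operator $S$ has order $0$ uniformly in $\kappa$, and it is a contraction on $Y^k$, $L^1$ and $H^s$. All constants $c,C$ below are independent of $\kappa$.

To solve \eqref{reg}, let $\mathcal X^k=\{f\in H^{k+1}:zf\in H^k\}$, $k\geq1$. The symbol of $e^{t\cL}$ is bounded by $1$ and its $\zeta$-derivative is $O(t\la\xi\ra)$. So $e^{t\cL}$ is a continuous semigroup on $\mathcal X^k$. By \eqref{divform}, $S\cN(U)$ is obtained from $U\otimes U$ by a Lipschitz multiplier which decays rapidly together with its gradient. Hence
\[\|S\cN(U)\|_{\mathcal X^k}\leq C_{k,\kappa}\|U\|_{L^\infty}\|\la z\ra U\|_{L^2},\]
and the corresponding bilinear bound holds. Picard iteration gives a divergence free solution with $U,zU\in C^1([0,T^*);H^k)$ for all $k$. It continues as long as $\|U\|_{L^\infty}$ stays bounded. This regularity justifies the computations below.

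Fix $\delta=\frac1{600}$ and define
\[Q(t)=\tau^{1+\delta}\|G(t)\|_{Y^{15}}+\tau\|G(t)\|_{L^1}+\tau^{\frac12}\|U(t)\|_{L^2}^2.\]
By \eqref{Ghigh} and its bilinear version, $Q$ is continuous and $Q(0)\lesssim\eps^2$. We measure decay by
\[\|U\|_{Z_t}=\tau^{\frac14}\||\nabla|^{-1}U\|_{H^3}+\tau^{\frac34}\|(u,\p_zb)\|_{H^2}+\tau\|U\|_{W^{2,\infty}}.\]
Note that $\|U\|_{H^2}\leq\||\nabla|^{-1}U\|_{H^3}$.

\begin{Lemma}\label{le-decay}
Let $U^L(t)=e^{t\cL}SU_0$ and $\bar Q=\sup_{[0,t]}Q$. Then
\[\|U^L(t)\|_{Z_t}\lesssim\eps,\qquad \|U(t)-U^L(t)\|_{Z_t}\lesssim\bar Q.\]
\end{Lemma}
\begin{proof}
We have
\begin{equation}\label{duhamel}
U(t)-U^L(t)=\int_0^te^{(t-s)\cL}\PP S(G_1,\curl G_2)(s)\,ds
\end{equation}
and
\begin{equation}\label{conv}
\int_0^t(1+t-s)^{-a}(1+s)^{-1-\delta}ds\lesssim\tau^{-a},\qquad 0\leq a\leq1.
\end{equation}
With \eqref{data2}, the $W^{2,\infty}$ bounds follow from Lemma \ref{le-point}. The $L^2$ based bounds for frequencies in $\Omega$ follow from Lemma \ref{le-L2}.

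Let $\xi\in\Omega^c$. Then $\rho<1$, so \eqref{divform} and \eqref{pert} give
\[|\widehat{\cN(U)}(s,\xi)|\lesssim\bar Q\min\big\{\rho(1+s)^{-\frac12},(1+s)^{-1}\big\}.\]
Use the first bound for $s\leq t/2$ and the second for $s\geq t/2$. By Lemma \ref{le-symbol} and \eqref{gamma},
\[|\widehat U-\widehat U^L|\lesssim\bar Q\Big(\rho\tau^{\frac12}e^{-c\rho^2t}+\tau^{-1}\min\{t,\rho^{-2}\}\Big)\lesssim\frac{\bar Q}{1+\rho^2\tau}.\]
Also $|\widehat U^L|\lesssim\eps e^{-c\rho^2t}\lesssim\eps(1+\rho^2\tau)^{-1}$. It remains to note that
\[\|\rho^{-k}(1+\rho^2\tau)^{-1}\|_{L^2(\R^3)}=C\tau^{-\frac34+\frac k2},\qquad k=0,1.\qedhere\]
\end{proof}

From now until the end of Section \ref{sec-energy} we assume
\begin{equation}\label{boot}
Q(t)\leq\eps,\qquad t\in[0,T],
\end{equation}
for some $T<T^*$. Lemma \ref{le-decay} then gives
\begin{equation}\label{decay}
\|U(t)\|_{Z_t}\lesssim\eps,\qquad t\in[0,T].
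\end{equation}
We introduce the weights
\[g(t,\cdot)=\Gamma_t*[SU_0]_{15}+\int_0^t\Gamma_{t-s}*[SG(s)]_{15}\,ds,\qquad w(t,z)=\int_{-\infty}^zg(t,z')\,dz'.\]

\begin{Lemma}\label{le-weight}
The functions $g$ and $g^{\pm1/2}$ are moderate with an absolute constant, and $|\p_zg|\lesssim g$. Moreover,
\begin{gather}
\sum_{|\alpha|\leq2}|\p^\alpha U(t,x_h,z)|\lesssim g(t,z)\lesssim\eps\tau^{-1},\label{major}\\
\|w\|_{W^{1,\infty}}\lesssim\eps,\qquad \|\p_tw\|_{W^{1,\infty}}\lesssim\eps\tau^{-1}.\label{wbound}
\end{gather}
\end{Lemma}
\begin{proof}
We have $g>0$ because $U_0\neq0$. Since $\tau\geq1$,
\[\Gamma_t(z)\lesssim\la z-z'\ra^{\frac32}\Gamma_t(z'),\qquad |\p_z\Gamma_t|\lesssim\Gamma_t.\]
Both properties pass to positive superpositions of translates, which proves the first sentence. The first inequality in \eqref{major} is Lemma \ref{le-point} applied to $U^L$ and to \eqref{duhamel}. The second follows from \eqref{data2}, \eqref{boot} and \eqref{conv}.

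The primitive $\Phi_t(z)=\int_{-\infty}^z\Gamma_t=\Phi_0(z/\tau)$ satisfies $\|\Phi_t\|_{W^{1,\infty}}\lesssim1$ and $\|\p_t\Phi_t\|_{W^{1,\infty}}\lesssim\tau^{-1}$. Since
\[\p_tw=\p_t\Phi_t*[SU_0]_{15}+\Phi_0*[SG(t)]_{15}+\int_0^t\p_t\Phi_{t-s}*[SG(s)]_{15}\,ds,\]
\eqref{wbound} follows in the same way.
\end{proof}

\subsection{Energy estimates for the nonlinear system}\label{sec-energy}

Both of our energy estimates concern divergence free solutions $(v,\beta)\in\bigcap_kC^1([0,T];H^k)$ of
\begin{equation}\label{lin}
\begin{split}
v_t&=\nu\Delta v+\p_z\beta+f_1+f_2,\\
\beta_t&=\mu\Delta\beta+\p_zv-\p_z\curl\beta-S\,\curl(b\cdot\nabla\beta)+h_1+h_2.
\end{split}
\end{equation}
Define
\begin{align*}
E_0&=\|(v,\beta)\|_{H^{1/2}}^2, & D_0&=\|\nabla v\|_{H^{1/2}}^2+\mu\|\nabla\beta\|_{H^{1/2}}^2,\\
I&=\la\Lambda^{-1}v,\p_z\beta\ra, & D&=D_0+\|\p_z\beta\|_{H^{-1/2}}^2,\\
H&=\int w\,\beta\cdot\curl\beta\,dx, & R&=\int g\,(|\beta|^2+|\nabla\beta|^2)\,dx,
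\end{align*}
and measure the sources by
\[F=\||\nabla|^{-1}f_1\|_{H^{1/2}}^2+\|g^{-\frac12}h_1\|_{L^2}^2+E_0^{\frac12}\|(f_2,h_2)\|_{H^{1/2}}.\]

\begin{Lemma}\label{le-energy}
There are positive constants $\eps_1,c,C,K_0$ such that, if $K\geq K_0$ and $K\eps\leq c$, the energy $E=E_0-\eps_1I-KH$ satisfies $\frac12E_0\leq E\leq2E_0$ and
\begin{equation}\label{energy}
\frac{d}{dt}E+cD+\frac K4R\leq CK\eps\tau^{-1}E+CF.
\end{equation}
In particular, $C$ does not depend on $K$.
\end{Lemma}
\begin{proof}
We have $|I|\leq E_0$, and $|H|\lesssim\eps E_0$ by \eqref{prod1} and \eqref{wbound}. Lemmas \ref{le-aux1}, \ref{le-aux2} and \ref{le-aux3} give
\begin{align*}
E_0'+cD_0&\leq C(R+F),\\
-I'+\tfrac12\|\p_z\beta\|_{H^{-1/2}}^2&\leq C(D_0+\eps\tau^{-1}E_0+F),\\
-H'+\tfrac12R&\leq C\eps(R+D+\tau^{-1}E_0+F).
\end{align*}
Add these with the factors $1$, $\eps_1$ and $K$. Choose $\eps_1$ small to absorb $C\eps_1D_0$, then $K_0\geq1$ large to absorb $CR$, and finally $K\eps$ small to absorb $CK\eps(R+D)$.
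\end{proof}

\begin{Lemma}\label{le-high}
If $\eps_0$ is small enough, then on $[0,T]$
\[\|U\|_{H^{N+1/2}}\lesssim\eps\tau^{C\eps},\qquad \|U\|_{H^N}\lesssim\eps.\]
\end{Lemma}
\begin{proof}
For $|\alpha|\leq N$, the pair $(v,\beta)=\p^\alpha U$ solves \eqref{lin} with $f_2=0$ and
\begin{align*}
f_1&=S\PP\nabla\cdot\p^\alpha(b\otimes b-u\otimes u),\\
h_1+h_2&=S\p^\alpha\curl(u\times b)-S\,\curl([\p^\alpha,b\cdot\nabla]b).
\end{align*}
Let $E_N,D_N,R_N$ be the sums of $E,D,R$ over $|\alpha|\leq N$. By \eqref{prod2} and \eqref{decay},
\[\||\nabla|^{-1}f_1\|_{H^{1/2}}\lesssim\eps\tau^{-1}E_N^{\frac12}.\]
Apart from the factor $S$, the components of $h_1+h_2$ are linear combinations of components of
\begin{align*}
&\p^{\alpha_1}u\otimes\p^{\alpha_2}b, &&|\alpha_1|+|\alpha_2|\leq N+1,\\
&\p^{\alpha_1}b\otimes\p^{\alpha_2}b, &&|\alpha_1|+|\alpha_2|\leq N+2,\quad |\alpha_1|,|\alpha_2|\leq N+1.
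\end{align*}

Let $h_1$ collect the terms in which $N+1$ derivatives fall on one factor $b$. The other factor then has at most one derivative, so it is $O(g)$ by \eqref{major}. Lemma \ref{le-comm} gives $\|g^{-1/2}h_1\|_{L^2}^2\lesssim R_N$.

The remaining terms form $h_2$. If one factor has at most one derivative we use \eqref{prod1}; this includes the terms with $N+1$ derivatives on $u$. Otherwise we apply \eqref{prod2} with $a$ and $f$ second derivatives of $U$. This gives
\[\|h_2\|_{H^{1/2}}\lesssim\eps\tau^{-1}\big(E_N^{\frac12}+D_N^{\frac12}\big).\]
Summing \eqref{energy} over $\alpha$, we obtain
\[E_N'+cD_N+\frac K4R_N\leq CK\eps\tau^{-1}E_N+CR_N+C\eps D_N.\]
Fix $K\geq\max\{K_0,4C\}$ and then take $\eps_0$ small. Gr\"onwall's inequality gives the first bound. For the second, put $\theta=1/(2N+1)$. If $\eps_0$ is small,
\[\|U\|_{H^N}\leq\|U\|_{L^2}^\theta\|U\|_{H^{N+1/2}}^{1-\theta}\lesssim\eps\tau^{-\frac\theta4+C\eps}\lesssim\eps.\qedhere\]
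\end{proof}

\begin{Lemma}\label{le-vector}
Let $\widetilde V=zu-t\omega$ and $\widetilde W=zb-tj$. If $\eps_0$ is small enough, then on $[0,T]$
\[\|(\widetilde V,\widetilde W)\|_{H^{1/2}}\lesssim\eps\tau^{\frac14}.\]
\end{Lemma}
\begin{proof}
Define $\cJ f=\PP(zf)-t\,\curl f$, $V=\cJ u$ and $W=\cJ b$. Since $\nabla\cdot(zb)=b_3$, we have $\widetilde W=W+\phi$ with $\phi=\nabla\Delta^{-1}b_3$, and similarly for $\widetilde V$. By \eqref{decay},
\begin{equation}\label{tilde}
\|(\widetilde V-V,\widetilde W-W)\|_{H^3}\lesssim\eps\tau^{-\frac14}.
\end{equation}
So it suffices to estimate $(V,W)$. We show that this pair solves \eqref{lin}.

\emph{Linear terms.} For divergence free $f$,
\begin{align*}
\p_t\cJ f&=\cJ f_t-\curl f, & \cJ\p_zf&=\p_z\cJ f-f,\\
\cJ\Delta f&=\Delta\cJ f-2\p_zf, & \cJ(\curl f)&=\curl\cJ f-\PP(e_3\times f).
\end{align*}
Also $\cJ Sf=S\cJ f+S'f$ with $S'=-2\kappa\p_zS$. Both $S'$ and $S'\nabla$ are bounded on $H^s$ uniformly in $\kappa$. From \eqref{reg} we get
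\begin{equation}\label{VW}
\begin{split}
V_t={}&\nu\Delta V+\p_zW-b-\omega-2\nu\p_zu+S\cJ\PP G_1+S'\PP G_1,\\
W_t={}&\mu\Delta W+\p_zV-\p_z\curl W-u-2\mu\p_zb+\PP(e_3\times\p_zb)\\
&+S\cJ(\curl G_2)+S'\,\curl G_2.
\end{split}
\end{equation}
In the second equation, the term $-j$ from $\p_t\cJ$ has cancelled the term $+j$ from $-\cJ\p_zj$. As a result, its linear sources all decay like $\tau^{-3/4}$.

\emph{Nonlinear terms.} Write $\PP G_1=G_1-\nabla\pi$, where
\[\pi=\Delta^{-1}\p_i\p_k(b_ib_k-u_iu_k)-\tfrac12(|b|^2-|u|^2).\]
The field $z\nabla\pi+\pi e_3=\nabla(z\pi)$ is in $L^2$, so $\PP$ annihilates it. Therefore
\begin{align*}
\cJ\PP G_1&=\PP(zG_1+\pi e_3)-\curl(tG_1),\\
\cJ(\curl G_2)&=\curl\big(zG_2-\curl(tG_2)\big)-\PP(e_3\times G_2).
\end{align*}
The cross product of a vector with itself vanishes. Hence, as in \eqref{null},
\begin{align*}
zG_1&=j\times\widetilde W+\widetilde V\times\omega, & tG_1&=b\times\widetilde W+\widetilde V\times u,\\
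zG_2&=(u-j)\times\widetilde W+t\,u\times j, & tG_2&=t\,u\times b-b\times\widetilde W.
\end{align*}
Finally, $\curl(b\times W)=W\cdot\nabla b-b\cdot\nabla W$. Thus \eqref{VW} has the form \eqref{lin} with
\begin{align*}
f_1={}&-b-\omega-2\nu\p_zu-S\,\curl(b\times\widetilde W+\widetilde V\times u),\\
f_2={}&S\PP(j\times\widetilde W+\widetilde V\times\omega+\pi e_3)+S'\PP G_1,\\
h_1={}&S\,\curl\big((u-j)\times\widetilde W+W\cdot\nabla b+\curl(b\times\phi)\big)\\
&+tS\,\curl\big(u\times j-\curl(u\times b)\big),\\
h_2={}&-u-2\mu\p_zb+\PP(e_3\times\p_zb)-S\PP(e_3\times G_2)+S'\,\curl G_2.
\end{align*}

\emph{Estimates.} Let $E,R$ be the quantities associated with $(V,W)$. We have
\[\|\pi\|_{H^1}+\|G\|_{H^1}\lesssim\|U\|_{W^{2,\infty}}\|U\|_{H^1}\lesssim\eps^2\tau^{-1}.\]
So \eqref{prod1}, \eqref{decay} and \eqref{tilde} give
\begin{align*}
\||\nabla|^{-1}f_1\|_{H^{1/2}}&\lesssim\eps\tau^{-\frac14}+\eps\tau^{-1}E^{\frac12},\\
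\|(f_2,h_2)\|_{H^{1/2}}&\lesssim\eps\tau^{-\frac34}+\eps\tau^{-1}E^{\frac12}.
\end{align*}
By \eqref{major}, $h_1$ is $S$ applied to a function bounded by
\[Cg\Big(|W|+|\nabla W|+\sum_{|\alpha|\leq2}\big(|\p^\alpha\phi|+t|\p^\alpha u|\big)\Big).\]
Lemma \ref{le-comm} then yields
\[\|g^{-\frac12}h_1\|_{L^2}^2\lesssim R+\eps\tau^{-1}\big(\|\phi\|_{H^2}^2+t^2\|u\|_{H^2}^2\big)\lesssim R+\eps^3\tau^{-\frac12}.\]
Insert these bounds in \eqref{energy}. Fix $K$ large enough to absorb $CR$, and then take $\eps_0$ small. We obtain
\[E'\leq CK\eps\tau^{-1}E+C\eps\tau^{-\frac34}E^{\frac12}+C\eps^2\tau^{-\frac12}\leq\tfrac14\tau^{-1}E+C\eps^2\tau^{-\frac12}.\]
Since $E(0)\lesssim\eps^2$ by \eqref{data2}, it follows that $E\lesssim\eps^2\tau^{1/2}$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm-main}}\label{sec-finish}

\emph{Improvement of \eqref{boot}.} By \eqref{null}, $\tau\,j\times b=b\times\widetilde W+j\times b$. Hence
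\[|G|\lesssim\Theta|U|,\qquad \Theta=\tau^{-1}(|\widetilde W|+|j|)+|u|+|\omega|.\]
Lemma \ref{le-vector} and \eqref{decay} give $\|\Theta\|_{L^2}\lesssim\eps\tau^{-3/4}$. Therefore
\[\tau\|G\|_{L^1}+\tau^{\frac12}\|U\|_{L^2}^2\lesssim\eps^2.\]
By Lemma \ref{le-weight}, $\|g\|_{L^1_z}\lesssim\eps$ and $\|g\|_{L^\infty_z}\lesssim\eps\tau^{-1}$. So $\|U\|_{L^2_zL^\infty_h}\lesssim\eps\tau^{-1/2}$, and
\[\|U\|_{L^2_zL^3_h}\leq\|U\|_{L^2}^{\frac23}\|U\|_{L^2_zL^\infty_h}^{\frac13}\lesssim\eps\tau^{-\frac13}.\]
It follows that
\[\|G\|_{Y^0}\lesssim\|\Theta\|_{L^2}\|U\|_{L^2_zL^3_h}\lesssim\eps^2\tau^{-\frac{13}{12}}.\]
Also $\|G\|_{Y^{199}}\lesssim\eps^2$, by \eqref{Ghigh} and Lemma \ref{le-high}. Since
\[\frac{13}{12}\Big(1-\frac{15}{199}\Big)=1+\frac1{597}>1+\delta,\]
\eqref{interp} gives $\|G\|_{Y^{15}}\lesssim\eps^2\tau^{-1-\delta}$. Thus \eqref{boot} implies $Q\leq C\eps^2\leq\eps/2$ on $[0,T]$. By continuity, $Q\leq C\eps^2$ on $[0,T^*)$. Then \eqref{decay} shows that $T^*=\infty$.

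\emph{Existence, and proof of (i) and (ii).} On bounded time intervals, the solutions of \eqref{reg} are bounded in $H^{N+1/2}$ and Lipschitz in time with values in $H^{N-3/2}$, uniformly in $\kappa$. By the Arzel\`a-Ascoli theorem, they converge along a sequence $\kappa\to0$ in $C([0,T];H^N_{\rm loc})$ for every $T$. The products $U\otimes U$ converge weakly in $L^2$, so the limit $U^\mu$ solves \eqref{pert}, by \eqref{divform}. The limit inherits the bounds of Lemmas \ref{le-decay} and \ref{le-high}, and it is continuous in $H^N$ by interpolation. This proves (i), (ii) and
\begin{equation}\label{remainder}
\|U^\mu(t)-e^{t\cL}U_0\|_{Z_t}\lesssim\eps^2.
\end{equation}

\emph{Uniqueness and proof of (iii).} Let $U$ be the solution just constructed, with resistivity $\mu$. Let $U'\in C([0,T];H^3)$ be a solution with resistivity $\mu'$, and put $(v,\beta)=U'-U$. We have
\[j'\times b'-j\times b=(\curl\beta)\times b'+j\times\beta.\]
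The first term is pointwise orthogonal to $\curl\beta$. For the second,
\[\la\curl(j\times\beta),\beta\ra=\la\beta\cdot\nabla j,\beta\ra.\]
Among the other nonlinear terms, those with $u'\cdot\nabla$ and $b'\cdot\nabla$ cancel in the $L^2$ estimate, and the rest have coefficients $\nabla U$. Hence
\[\frac12\frac d{dt}\|(v,\beta)\|_{L^2}^2\leq C\|U\|_{W^{2,\infty}}\|(v,\beta)\|_{L^2}^2+|\mu-\mu'|\,\|\Delta b\|_{L^2}\|\beta\|_{L^2}.\]
For $\mu'=\mu$ this gives uniqueness. For $U'=U^0$, (ii) and Gr\"onwall's inequality give $\|U^\mu-U^0\|_{L^2}\lesssim\eps\mu\tau^{3/4}$. By (ii), the same norm is $O(\eps\tau^{-1/4})$. Since $\min\{\mu\tau^{3/4},\tau^{-1/4}\}\leq\mu^{1/4}$, (iii) follows.

\emph{Proof of (iv).} The linear solution is proportional to $\lambda$, while the remainder \eqref{remainder} is $O(\lambda^2)$. So it suffices to prove the lower bounds for $(u^L,b^L)=e^{t\cL}U_*$. By assumption, $a(\xi_h):=\widehat b_*(\xi_h,0)$ is not identically zero.

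Let $\mu=0$ and fix $\xi_h\neq0$. As $\zeta\to0$, the second eigenvalue in \eqref{eigen} has the eigenvector $(i\zeta/(\nu r^2)+O(\zeta^2),1)$, and its spectral projector tends to $\mathrm{diag}(0,1)$. Take $\zeta=s/\sqrt t$ with $s$ fixed, and let $t\to\infty$. By \eqref{semigroup},
\[|\widehat b^L|\to e^{-\frac{s^2}{\nu r^2}}|a|,\qquad \sqrt t\,|\zeta\widehat b^L|\to|s|e^{-\frac{s^2}{\nu r^2}}|a|,\qquad \sqrt t\,|\widehat u^L|\to\frac{|s|}{\nu r^2}e^{-\frac{s^2}{\nu r^2}}|a|.\]
Plancherel's theorem and Fatou's lemma in $(\xi_h,s)$ give the three $L^2$ lower bounds.

Next take $t=1/\mu$ and $\zeta=s\sqrt\mu$. The expansions above are uniform for viscosities in $[\nu/2,\nu]$. By \eqref{factor}, the difference between $\widehat b^L$ with resistivity $\mu$ and $\widehat b^L$ with resistivity $0$ tends in modulus to $(1-e^{-r^2})e^{-s^2/(\nu r^2)}|a|$. Fatou's lemma gives the lower bound of order $\mu^{1/4}$.

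Finally, let $\mu=0$. The Fourier transform of $t\,b^L(t,x_h,tz)$ is $\widehat b^L(t,\xi_h,s/t)$. It converges boundedly almost everywhere to
\[\sum_{\sigma=\pm}e^{-i\sigma rs}\Pi_\sigma(\xi_h,0)a(\xi_h),\]
whose modulus is $|a(\xi_h)|$. So $t\,b^L(t,x_h,tz)$ has a nonzero limit in $\mathcal S'$, and therefore $\liminf_{t\to\infty}t\|b^L(t)\|_{L^\infty}>0$. \qed

\section{Auxiliary estimates to obtain Lemma \ref{le-energy}}\label{sec-aux}

In this section $(v,\beta)$ solves \eqref{lin}, $q=\curl\beta$, and $\p_b=b\cdot\nabla$. Since $\nabla\cdot b=0$, the operator $\p_b$ is skew-adjoint and $\p_bf=\p_i(b_if)$. The curl is self-adjoint. Hence the commutator
\begin{equation}\label{curlcomm}
[\curl{},\p_b]\beta=\nabla b_i\times\p_i\beta
\end{equation}
is self-adjoint. By \eqref{major}, it is bounded pointwise by $Cg|\nabla\beta|$. We use Lemma \ref{le-weight} without further mention.

\begin{Lemma}\label{le-aux1}
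We have $E_0'+cD_0\leq C(R+F)$.
\end{Lemma}
\begin{proof}
Pair \eqref{lin} with $\Lambda(v,\beta)$. The coupling terms cancel and $\p_z\curl{}$ is skew-adjoint. So
\[
\begin{split}
&\tfrac12E_0'+\nu\|\nabla v\|_{H^{1/2}}^2+\mu\|\nabla\beta\|_{H^{1/2}}^2\\
&\qquad=\la f_1+f_2,\Lambda v\ra+\la h_1+h_2,\Lambda\beta\ra-\la\mathcal T\p_b\beta,\beta\ra,
\end{split}
\]
where $\mathcal T=S\Lambda\,\curl{}$ is self-adjoint. Since $\Lambda=\Lambda^{-1}-(\Lambda^{-1}\p_i)\p_i$, Lemma \ref{le-comm} gives
\[\|g^{\frac12}\Lambda\beta\|_{L^2}+\|g^{\frac12}S\Lambda\beta\|_{L^2}\lesssim R^{\frac12}.\]
Also $|\la f_1,\Lambda v\ra|\leq\||\nabla|^{-1}f_1\|_{H^{1/2}}\|\nabla v\|_{H^{1/2}}$. Thus the source terms are at most $\frac\nu2\|\nabla v\|_{H^{1/2}}^2+C(R+F)$.

In the last term the top order cancels:
\[2\la\mathcal T\p_b\beta,\beta\ra=\la[\mathcal T,\p_b]\beta,\beta\ra=\la[S\Lambda,b_i]\p_i\beta,q\ra+\la S\Lambda\beta,\nabla b_i\times\p_i\beta\ra.\]
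The second term on the right is $O(R)$. So is the first, by Lemma \ref{le-comm} with $m_1=g^{-1/2}$ and $m_2=Cg$.
\end{proof}

\begin{Lemma}\label{le-aux2}
We have $-I'+\frac12\|\p_z\beta\|_{H^{-1/2}}^2\leq C(D_0+\eps\tau^{-1}E_0+F)$.
\end{Lemma}
\begin{proof}
Integrating by parts in $z$,
\[I'=\|\p_z\beta\|_{H^{-1/2}}^2+\la\Lambda^{-1}(v_t-\p_z\beta),\p_z\beta\ra-\la\Lambda^{-1}\p_zv,\beta_t\ra.\]
The contributions of $f_2$ and $h_2$ are $O(F)$. For the other terms, \eqref{lin} and \eqref{prod1} give
\begin{align*}
\|v_t-\p_z\beta-f_2\|_{H^{-1/2}}&\lesssim D_0^{\frac12}+F^{\frac12},\\
\|\beta_t-h_2\|_{H^{-3/2}}&\lesssim D_0^{\frac12}+\|\p_z\beta\|_{H^{-1/2}}+\eps\tau^{-1}E_0^{\frac12}+F^{\frac12}.
\end{align*}
Here we used $\|h_1\|_{L^2}\lesssim\|g^{-1/2}h_1\|_{L^2}$. Since $\|\Lambda^{-1}\p_zv\|_{H^{3/2}}\leq D_0^{1/2}$, Young's inequality completes the proof.
\end{proof}

\begin{Lemma}\label{le-aux3}
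We have $-H'+\frac12R\leq C\eps(R+D+\tau^{-1}E_0+F)$.
\end{Lemma}
\begin{proof}
Put
\[\Psi=wq+\curl(w\beta)=2wq+g\,e_3\times\beta=2\,\curl(w\beta)-g\,e_3\times\beta.\]
Then $H'=\la w_t\beta,q\ra+\la\beta_t,\Psi\ra$, that is,
\[
\begin{split}
H'={}&\la w_t\beta,q\ra-\la\p_zq,\Psi\ra+\la\p_zv,\Psi\ra-\la S\,\curl\p_b\beta,\Psi\ra\\
&+\mu\la\Delta\beta,\Psi\ra+\la h_1+h_2,\Psi\ra\\
=:{}&J_1+\dots+J_6.
\end{split}
\]
By \eqref{prod1} and \eqref{wbound},
\[|J_1|\leq\|w_t\beta\|_{H^{1/2}}\|q\|_{H^{-1/2}}\lesssim\eps\tau^{-1}E_0.\]

The term $J_2$ provides the smoothing. Integrating by parts in $z$,
\[J_2=\int g|q|^2+\int g\,q\cdot(e_3\times\p_z\beta)+\int\p_zg\;q\cdot(e_3\times\beta).\]
Because $\nabla\cdot\beta=0$,
\[|q|^2=|\nabla\beta|^2-\nabla\cdot(\beta\cdot\nabla\beta),\qquad q\cdot(e_3\times\p_z\beta)=|\p_z\beta|^2-\nabla\cdot(\beta_3\p_z\beta).\]
Integrating by parts again and using $|\p_zg|\lesssim g\lesssim\eps\tau^{-1}$, we get
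\[J_2\geq\int g|\nabla\beta|^2-C\int g|\beta||\nabla\beta|\geq\tfrac12R-C\eps\tau^{-1}E_0.\]

The term $J_3$ needs the dissipation from Lemma \ref{le-aux2}. By the last formula for $\Psi$,
\[J_3=-2\la w\,\curl v,\p_z\beta\ra-2\la\curl v,g\beta\ra-\la\p_zv,g\,e_3\times\beta\ra.\]
Therefore
\[|J_3|\lesssim\eps\|\nabla v\|_{H^{1/2}}\|\p_z\beta\|_{H^{-1/2}}+\eps\tau^{-1}\|\nabla v\|_{L^2}\|\beta\|_{L^2}\lesssim\eps(D+\tau^{-1}E_0).\]

For the Hall term, \eqref{curlcomm} gives
\[-J_4=\la S\p_b\beta,\curl(g\,e_3\times\beta)\ra+2\la S(\nabla b_i\times\p_i\beta),wq\ra+2\la S\p_bq,wq\ra.\]
The first two terms are $O(\eps R)$, by Lemma \ref{le-comm} with $m_1=g^{1/2}$ and $m_1=g^{-1/2}$ respectively. The third has one derivative too many, but symmetrizing removes it:
\[2\la S\p_bq,wq\ra=\la(wS\p_b-\p_bSw)q,q\ra=\la w[S\p_i,b_i]q,q\ra-\la b_i[S\p_i,w]q,q\ra.\]
Lemma \ref{le-comm} with $(m_1,m_2)=(g^{-1/2},Cg)$ and $(m_1,m_2)=(g^{1/2},C\eps)$ gives
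\[\|g^{-\frac12}[S\p_i,b_i]q\|_{L^2}\lesssim R^{\frac12},\qquad \|g^{\frac12}[S\p_i,w]q\|_{L^2}\lesssim\eps R^{\frac12}.\]
Since $|w|\lesssim\eps$ and $|b|\lesssim g$, we conclude that $|J_4|\lesssim\eps R$.

For the last two terms we use $|\Psi|\lesssim\eps(|\beta|+|\nabla\beta|)$ and, from \eqref{prod1},
\[\|\Psi\|_{H^{1/2}}\lesssim\eps\|\nabla\beta\|_{H^{1/2}}+\eps\tau^{-1}E_0^{\frac12},\qquad \|\Psi\|_{H^{-1/2}}\lesssim\eps E_0^{\frac12}.\]
These give $|J_5|\lesssim\eps(D+\tau^{-1}E_0)$ and $|J_6|\lesssim\eps(R+F)$. Adding the six estimates proves the lemma.
\end{proof}

\section{Appendix: Estimates to obtain Lemma \ref{le-point}}\label{sec-app}

We remove the drift by setting $\widetilde M_\sigma=e^{i\sigma tr\zeta}M_\sigma$. A derivative in $\zeta$ then costs $\sqrt t$ rather than $t$.

\begin{Lemma}\label{le-deriv}
For $r>0$ and $n=0,1,2$,
\[|\p_\zeta^n\widetilde M_\sigma(t,\xi)|\lesssim\big(\la\rho\ra^2\rho^{-1}\tau^{\frac12}\big)^ne^{-c\gamma t}.\]
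\end{Lemma}
\begin{proof}
By \eqref{factor} and $|\p_\zeta^ne^{-\mu\rho^2t}|\lesssim\rho^{-n}$, we may take $\mu=0$. Then $\widetilde M_\sigma=e^{t\widetilde A}$, where
\[\widetilde A=\begin{pmatrix}-\nu\rho^2+i\sigma r\zeta&i\zeta\\ i\zeta&-i\sigma\zeta(\rho-r)\end{pmatrix}.\]
Since $0\leq\rho-r\leq\zeta^2/\rho$, for every $X\in\mathbb C^2$ we have
\begin{equation}\label{dA}
\begin{gathered}
|(\p_\zeta\widetilde AX)_1|\lesssim\la\rho\ra|X|,\qquad |(\p_\zeta\widetilde AX)_2|\leq|X_1|+2\zeta^2\rho^{-1}|X_2|,\\
|\p_\zeta^2\widetilde A|\lesssim1.
\end{gathered}
\end{equation}
For functions on $[0,t]$ with values in $\mathbb C^2$, define
\[\|X\|_*=\|X\|_{L^\infty}+\rho\|X_1\|_{L^2},\qquad \|X\|_{**}=\rho^{-1}\|X_1\|_{L^2}+\|X_2\|_{L^1}.\]
We have $\mathrm{Re}(\overline X\cdot\widetilde AX)=-\nu\rho^2|X_1|^2$. So the energy identity gives
\begin{equation}\label{ode}
\|X\|_*\lesssim|X(0)|+\|X'-\widetilde AX\|_{**}.
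\end{equation}
Let $\ell=\la\rho\ra^2\rho^{-1}\tau^{1/2}(1+\gamma t)$. From \eqref{dA}, the Cauchy-Schwarz inequality in time and $\zeta^2\leq\la\rho\ra^2\gamma$,
\begin{align*}
\|\p_\zeta\widetilde AX\|_{**}&\lesssim\big(\la\rho\ra\rho^{-1}\sqrt t+t\zeta^2\rho^{-1}\big)\|X\|_*\lesssim\ell\|X\|_*,\\
\|\p_\zeta^2\widetilde AX\|_{**}&\lesssim\big(\rho^{-1}\sqrt t+t\big)\|X\|_*\lesssim\ell^2\|X\|_*.
\end{align*}
Differentiate $X'=\widetilde AX$ once and then twice in $\zeta$, with $X(0)$ fixed, and apply \eqref{ode}. This gives $|\p_\zeta^n\widetilde M_\sigma|\lesssim\ell^n$ for $n\leq2$.

Now write $\widetilde M_\sigma(t)=\widetilde M_\sigma(t/3)^3$. Each term of the Leibniz expansion contains an undifferentiated factor. By Lemma \ref{le-symbol} this factor is $O(e^{-c\gamma t})$, and after decreasing $c$ it absorbs the powers of $1+\gamma t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le-point}]
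By density we may assume that $f$ is a Schwartz function. Let $\varphi=(1-\Delta)^6f$, and let $\mathcal F_h$ be the Fourier transform in $x_h$. By \eqref{semigroup},
\begin{equation}\label{rep}
|e^{t\cL}\PP f(x_h,z)|\lesssim\sum_{\sigma=\pm}\int_\R\int_{\R^2}|\mathcal K_\sigma(t,\xi_h,z-y)|\,|\mathcal F_h\varphi(\xi_h,y)|\,d\xi_h\,dy,
\end{equation}
where
\[\mathcal K_\sigma(t,\xi_h,z)=\int_\R e^{i(z-\sigma rt)\zeta}\la\rho\ra^{-12}\,\widetilde M_\sigma\otimes\Pi_\sigma\,d\zeta.\]
By Lemma \ref{le-deriv} and $|\p_\zeta^n\Pi_\sigma|\lesssim\rho^{-n}$,
\[\big|\p_\zeta^n\big(\la\rho\ra^{-12}\widetilde M_\sigma\otimes\Pi_\sigma\big)\big|\lesssim(\tau^{\frac12}/r)^n\la r\ra^{-6}\la\zeta\ra^{-2}e^{-c\gamma t},\qquad n\leq2.\]
By \eqref{gamma}, $e^{-c\gamma t}\leq e^{-c\rho^2t/2}+e^{-ct\zeta^2/(2\rho^2)}$. Splitting the integral of the second exponential at $|\zeta|=r$, and decreasing $c$, we find
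\[\int_\R\la\zeta\ra^{-2}e^{-c\gamma t}d\zeta\lesssim\tau^{-\frac12}\big(e^{-cr^2t}+r+e^{-ct}\big)\lesssim\tau^{-\frac12}\big(r+e^{-cr^2t}\big).\]
Integrating by parts zero or two times in $\zeta$, we obtain $|\mathcal K_\sigma|\lesssim k_\sigma(t,r,z)$, where
\[k_\sigma(t,r,z)=\tau^{-\frac12}\la r\ra^{-6}\big(r+e^{-cr^2t}\big)\big\la r(z-\sigma rt)\tau^{-\frac12}\big\ra^{-2}.\]
By \eqref{ST}, $\int_{\mathbb S^1}|\mathcal F_h\varphi(r\theta,y)|\,d\theta\lesssim r^{-1/3}[f]_{12}(y)$. In view of \eqref{rep}, it remains to prove
\begin{equation}\label{goal}
\int_0^\infty k_\sigma(t,r,z)\,r^{\frac23}dr\lesssim\Gamma_t(z).
\end{equation}

For every $a>0$ we have
\begin{equation}\label{dyadic}
\int_a^{2a}\tau^{-\frac12}\la r\ra^{-6}r^{\frac53}\big\la r(z-\sigma rt)\tau^{-\frac12}\big\ra^{-2}dr\lesssim\tau^{-1}a^{\frac23}\la a\ra^{-4}.
\end{equation}
Indeed, for $t\leq1$ we bound the last bracket by $1$. For $t\geq1$ we use
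\[\int_\R\big\la a(z-\sigma rt)\tau^{-\frac12}\big\ra^{-2}dr=\frac{\pi\tau^{1/2}}{at}.\]
The part of $k_\sigma$ containing $e^{-cr^2t}$ contributes at most $C\tau^{-1/2}\tau^{-5/6}$ to \eqref{goal}. Summing \eqref{dyadic} over dyadic $a$, we see that the left side of \eqref{goal} is $O(\tau^{-1})$. This proves \eqref{goal} for $|z|\leq2\tau$.

Now let $Z=|z|/\tau\geq2$. For $r\geq Z/2$ we have $e^{-cr^2t}\leq r$, so by \eqref{dyadic} this range contributes $O(\tau^{-1}Z^{-10/3})$. For $r\leq Z/2$ we have $|z-\sigma rt|\geq|z|/2$, so this range contributes at most
\[C\tau^{-\frac12}\int_0^\infty\big\la r|z|\tau^{-\frac12}\big\ra^{-2}r^{\frac23}dr=C\tau^{-\frac43}Z^{-\frac53}.\]
Both contributions are $O(\tau^{-1}Z^{-3/2})$, which proves \eqref{goal}.
\end{proof}

\end{document}
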